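\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\oh}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\red}{\mathrm{red}}
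\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Uniform exponents for adequate moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formation of an adequate moduli space commutes with base change, and with passage to closed substacks, only after functions are raised to powers that may depend on all the data. We bound these powers, with no hypothesis on stabilizers and no quotient presentation. For a finitely presented adequate moduli space, one iterate of Frobenius accounts for all base changes of characteristic $p$, and $p$th powers suffice for all but finitely many $p$. Over a field of characteristic $p$, one iterate of Frobenius also lifts all functions from all closed substacks. Examples show that the growth of our exponent in mixed characteristic is optimal, and that the two uniformity statements cannot be combined.
\end{abstract}

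\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
Let $\phi\colon\cX\to Y$ be an adequate moduli space in the sense of Alper \cite{alper}. The model is $[\Spec(A)/G]\to\Spec(A^G)$ with $G$ reductive. For a morphism $\Spec(B)\to Y$, write
$$\cX_B=\cX\times_Y\Spec(B),\qquad \tilde B=\Gamma(\cX_B,\oh_{\cX_B}).$$
By part (3) of the Main Theorem of \cite{alper}, every element of $\ker(B\to\tilde B)$ is nilpotent and every element of $\tilde B$ has a power in the image of $B$. Parts (1) and (2) of that theorem rest on a similar property: every function on a closed substack of $\cX$ has a power which, locally on $Y$, extends to $\cX$. None of these statements controls the exponent.

\medskip\noindent
If $\cX$ has finite inertia, norms give a bound \cite[Proposition 8.2.1]{alper}. For a single $B$ such that $B\to\tilde B$ is finitely presented, there is a bound depending on $B$ \cite[Proposition 3.3.5]{alper}. On the other hand, an example of de Jong \cite[Example 5.2.5]{alper} shows that on $B\SL_2$ over $\FF_2$ no exponent works for all surjections of algebras. Subsequent work has removed the separation hypotheses from part (5) of Alper's theorem \cite[Theorem 3.12]{ahr}, and the lifting of powers of invariants is well understood over arbitrary rings \cite{fvdk,vdk}. These results are qualitative. The purpose of this paper is to determine when the exponents can be chosen in terms of $\phi$ alone.

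\subsection*{The main results}

\begin{mainthm*}
Let $\phi\colon\cX\to Y$ be an adequate moduli space.
\begin{enumerate}
\item Suppose that $Y$ is quasi-compact and $\phi$ is of finite presentation. There are integers $n,N>0$ such that for every morphism $\Spec(B)\to Y$ and every $b\in\tilde B$ the following hold (Theorem \ref{thm-base-change}).
\begin{enumerate}
\item The $n$th power of the ideal $\ker(B\to\tilde B)$ is zero.
\item If $pB=0$ for a prime $p$, and $q\ge n$ is a power of $p$, then $b^q$ is in the image of $B$.
\item If $\ell B=0$ for an integer $\ell>0$, then $b^{N\ell}$ is in the image of $B$.
\end{enumerate}
\item Suppose that $\cX$ is of finite type over a Noetherian $\FF_p$-algebra which is local or $F$-finite, for example over any field of characteristic $p$. There is a power $q$ of $p$ such that, for every closed substack $\cZ\subseteq\cX$, the $q$th power of every local section of $\phi_*\oh_{\cZ}$ is in the image of $\oh_Y$ (Theorem \ref{thm-closed}).
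\end{enumerate}
\end{mainthm*}

\noindent
The hypothesis of part (1) holds whenever $\cX$ is of finite type over a Noetherian ring. There is no finiteness condition on $B$, and $n$ does not depend on $p$. In characteristic $p$ it follows that, up to one fixed iterate of Frobenius, $\phi$ commutes with every base change and is universal for maps to algebraic spaces after every base change (Corollary \ref{cor-frobenius}).

\medskip\noindent
Part (2) applies to the relative spectrum of any finite type $\oh_{\cX}$-algebra $\cA$. Thus, in the definition of adequacy, the exponent for a surjection $\cA\to\cB$ can be chosen to depend only on $\cA$. By de Jong's example, the dependence on $\cA$ cannot be removed.

\medskip\noindent
For a reductive group $G$ acting on a finitely generated algebra $A$ over a field of characteristic $p$, we obtain a single $q$ such that the images of
$$A^G\to(A/I)^G\qquad\text{and}\qquad B\to(A\otimes_{A^G}B)^G$$
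contain all $q$th powers, for all invariant ideals $I$ and all $A^G$-algebras $B$. To our knowledge both statements are new even for linear actions.

\subsection*{Sharpness}
One would like a single exponent in mixed characteristic, and a single exponent for all closed substacks of all base changes. Neither exists.

\begin{thm*}\
\begin{enumerate}
\item There is a linear action of $\SL_2\times\SL_2$ on $\bA^{12}_{\ZZ}$ such that, for every $\ell>0$, any exponent valid for all $B$ with $\ell B=0$ is divisible by $\ell$ (Theorem \ref{thm-mixed}).
\item Let $\Lambda$ be a Noetherian ring. Every adequate moduli space with $\cX$ of finite type over $\Lambda$ has an exponent valid for all base changes if and only if $\Lambda$ is the product of a $\QQ$-algebra and a ring killed by a positive integer (Corollary \ref{cor-bases}).
\item Over any field of characteristic $p$, there is a linear action of $\SL_2$ on $\bA^6$ such that no exponent works for the closed substacks of $[\bA^6/\SL_2]\times\bA^s$ for all $s$ (Theorem \ref{thm-joint}).
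\end{enumerate}
\end{thm*}

\noindent
So the exponent $N\ell$ in (1c) is optimal up to the constant, and for large $p$ the exponent $p$ in (1b) is optimal. Our constants are not effective, and we make no claim about how the exponent in part (2) of the Main Theorem varies with $p$.

\subsection*{Methods}
Let $\Spec(A)\to\cX$ be a smooth presentation and $Y=\Spec(R)$. We first show that, for $b\in\tilde B$, the difference $b\otimes1-1\otimes b$ in $A\otimes_RA\otimes_RB$ is nilpotent of bounded order. This uses the reduced fiber theorem \cite{blr,temkin} and a compactness argument over valuation rings of the kind used in \cite{temkin}. We then descend a Frobenius power of $b$ to $B$. That step uses the descendability theorem of Bhatt and Scholze, and is a quantitative form of their observation that Frobenius kills derived structure \cite[\S11]{bs}.

\medskip\noindent
For closed substacks, we approximate a function by an element of $R_{\perf}$ and then discard its fractional terms with respect to a $p$-basis. The estimates are those of tight closure theory \cite{hh}, together with Huneke's uniform Brian\c con--Skoda theorem \cite{huneke}. The examples start from a vanishing theorem of Peskine and Szpiro \cite{ps}, which is known to cause non-purity of classical rings of invariants \cite{hjps}.

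\section{Conventions}

\noindent
Algebraic stacks and spaces are as in \cite{alper}. We abbreviate $\Gamma(\cX,\oh_{\cX})$ to $\Gamma(\cX)$. In characteristic $p$, the letters $q$ and $Q$, with or without subscripts, denote powers of $p$, and $A_{\perf}$ is the colimit of $A$ along Frobenius. An $\FF_p$-algebra is \emph{$F$-finite} if its Frobenius is finite. Noetherian $F$-finite rings are excellent and of finite dimension \cite{kunz}.

\subsection{Adequate moduli spaces}
We use the following results of \cite{alper}.
\begin{enumerate}
\item[(A1)] A stack $\cX$ is adequately affine if and only if $\cX\to\Spec\Gamma(\cX)$ is an adequate moduli space. A stack affine over an adequately affine stack is adequately affine. Adequate moduli spaces are stable under flat base change (Propositions 4.2.1 and 5.2.9).
\item[(A2)] An adequate moduli space $\cX\to Y$ is surjective and universally closed. For a geometric point $\Spec(k)\to Y$, the ring $\Gamma(\cX_k)$ is integral over $k$ and has one prime ideal; in particular $\cX_k$ is connected (Theorem 5.3.1 and Proposition 5.2.9).
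\item[(A3)] If $\cX$ is adequately affine and of finite type over a Noetherian ring $\Lambda$, then $\Gamma(\cX)$ is of finite type over $\Lambda$, and the global sections of a coherent sheaf form a finite $\Gamma(\cX)$-module (Theorem 6.3.3).
\item[(A4)] If $\cX$ is adequately affine over $\FF_p$ and $f$ is a function on a closed substack, then some $f^Q$ extends to $\cX$ (Lemma 3.2.3).
\end{enumerate}

\subsection{$v$-covers}
A ring map $R\to A$ is a \emph{$v$-cover} if, for every map $R\to V$ to a valuation ring, there are a faithfully flat extension of valuation rings $V\to V'$ and an $R$-algebra map $A\to V'$. This property is stable under base change. We use three results.
\begin{enumerate}
\item[(V1)] A finitely presented $v$-cover is a base change of a $v$-cover of finitely generated $\ZZ$-algebras \cite[Theorem 6.4]{rydh}.
\item[(V2)] Let $R\to A$ be a finite type $v$-cover of Noetherian rings, with fiber $F$ in the derived category $D(R)$. Then $F^{\otimes^{\mathbf L}m}\to R$ is zero in $D(R)$ for some $m\ge1$ \cite[Lemma 11.20 and Proposition 11.25]{bs}.
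\item[(V3)] For a $v$-cover $R\to A$ of $\FF_p$-algebras, the \v Cech complex
$$0\to R_{\perf}\to A_{\perf}\to(A\otimes_RA)_{\perf}\to\cdots$$
is exact \cite[Theorem 4.1]{bs}.
\end{enumerate}

\begin{lem}\label{lem-atlas}
If $\cX\to\Spec(R)$ is an adequate moduli space and $\Spec(A)\to\cX$ is a smooth presentation, then $R\to A$ is a $v$-cover.
\end{lem}

\begin{proof}
Let $R\to V$ be a map to a valuation ring. By (A2), a point of the generic fiber of $\cX_V$ specializes to a point of the closed fiber. By flatness and surjectivity, this specialization lifts to $\Spec(A\otimes_RV)$. A valuation ring realizing the lifted specialization is faithfully flat over $V$.
\end{proof}

\section{Uniform descent for rings}

\subsection{Descent of Frobenius powers}

\begin{prop}\label{prop-descent}
Let $R\to A$ be a finitely presented $v$-cover. There is an integer $m\ge1$ such that the following hold for every $R$-algebra $B$, where $A_B=A\otimes_RB$.
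\begin{enumerate}
\item The $m$th power of $\ker(B\to A_B)$ is zero.
\item Suppose that $pB=0$, and that $a\in A_B$ satisfies $(a\otimes1-1\otimes a)^n=0$ in $A_B\otimes_BA_B$ for some $n\ge1$. Then $a^q$ is in the image of $B$ for every power $q\ge n\binom{m+1}{2}$ of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
By (V1) we may assume that $R$ is Noetherian. Take $m$ as in (V2). Choose a Tate resolution $P\to A$: thus $P$ is a strictly graded-commutative dg $R$-algebra in homological degrees $\ge0$, with free terms. Let $F$ be the mapping fiber of $R\to P$. It is a bounded below chain complex of free modules, so $F^{\otimes m}\to R$ is null-homotopic, and remains so after tensoring with $B$. Put $F_B=F\otimes_RB$.

The image of $H_0(F_B)\to B$ is $\ker(B\to A_B)$. A product of $m$ elements of this image comes from $H_0(F_B^{\otimes m})$, and is therefore zero. This proves (1).

\medskip\noindent
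For (2), let $S$ run over the non-empty subsets of $\{0,\dots,m\}$. For a diagram $S\mapsto E^S$ of chain complexes, let $\Tot(E)$ be the total complex of the alternating \v Cech complex
$$\bigoplus_{|S|=1}E^S\to\bigoplus_{|S|=2}E^S\to\cdots\to E^{\{0,\dots,m\}},$$
with $E^S_i$ placed in degree $i-|S|+1$. Put $C^S=B\otimes_RP^{\otimes S}$. Then $H_0(C^S)$ is the tensor product over $B$ of $|S|$ copies of $A_B$.

We claim that the $\{0\}$-component of any $0$-cycle of $\Tot(C)$ represents an element of $A_B$ in the image of $B$. Indeed, adjoining the term $C^{\emptyset}=B$ identifies $F_B^{\otimes(m+1)}$ with the mapping fiber of $B\to\Tot(C)$. The projection onto the terms with $S\subseteq\{0\}$ is the map $F_B\otimes F_B^{\otimes m}\to F_B$, which is null-homotopic. A $0$-cycle of $\Tot(C)$ is a $(-1)$-cycle of the source, so its $\{0\}$-component vanishes in $H_{-1}(F_B)=\operatorname{coker}(B\to A_B)$. This proves the claim.

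It remains to construct a $0$-cycle whose $\{0\}$-component represents $a^q$. Lift $a$ to $B\otimes_RP_0$, and let $a_i\in C_0^{\{i\}}$ be the copies of this lift. By hypothesis, for $i<j$ there is $\epsilon_{ij}\in C_1^{\{i,j\}}$ with $d\epsilon_{ij}=(a_j-a_i)^n$. Consider the polynomial ring
$$\FF_p[x_j-x_i: i,j\in S]\subseteq\FF_p[x_0,\dots,x_m].$$
Let $U^S$ be the Koszul algebra over this ring with generators $e_{ij}$, for $i<j$ in $S$, and $de_{ij}=(x_j-x_i)^n$. Sending $x_j-x_i$ to $a_j-a_i$ and $e_{ij}$ to $\epsilon_{ij}$ defines a map of diagrams $U\to C$.

Give $x_i$ weight $1$ and $e_{ij}$ weight $n$. Put $r=|S|-1$ and $i_0=\min S$. The $r$ elements $(x_j-x_{i_0})^n$ form a regular sequence, and the quotient by them has weights at most $r(n-1)$. The complex $U^S$ is quasi-isomorphic to the Koszul complex of the remaining elements over this quotient. Its homology therefore has weights at most
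$$r(n-1)+n\left(\binom{r+1}{2}-r\right)<n\binom{m+1}{2}\le q.$$
Hence the weight $q$ part of $\Tot(U)$ is acyclic. It has no terms with $|S|=1$, since in that case $U^S=\FF_p$.

Because $(x_j-x_i)^q=x_j^q-x_i^q$, the family $((x_j-x_i)^q)_{i<j}$ is a cycle of weight $q$ in $\Tot(U)$. It is thus the boundary of an element of weight $q$. The image $w\in\Tot(C)$ of that element has the same boundary as $(a_i^q)_i$, and has no components with $|S|=1$. So $(a_i^q)_i-w$ is the required cycle.
\end{proof}

\section{Uniform base change}

\subsection{Families with reduced fibers}
We need the reduced fiber theorem in the following form.

\begin{thm}[{\cite[Theorem 2.1$'$]{blr}, \cite[Theorem 3.5.5]{temkin}}]\label{thm-rft}
Let $V$ be a valuation ring with algebraically closed fraction field $K$, and let $E$ be a finitely generated $V$-algebra. The integral closure of $E$ in $(E\otimes_VK)_{\red}$ is finite over $E$, and is flat and finitely presented over $V$ with geometrically reduced fibers.
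\end{thm}

\noindent
To obtain this form, replace $E$ by its image in $(E\otimes_VK)_{\red}$, which is flat and hence finitely presented. The cited theorem gives a finite modification with geometrically reduced fibers after an alteration of $\Spec(V)$, and such an alteration has a section. The modification is the integral closure, because a flat finitely presented $V$-algebra with geometrically reduced fibers is integrally closed in its generic fiber. See \cite[\S3.5]{temkin} for these facts.

\medskip\noindent
The next lemma is a standard rigidity argument.

\begin{lem}\label{lem-rigid}
Let $\cW\to\Spec(B)$ be a flat, finitely presented algebraic stack with a section. If $\Gamma(\cW_t)=k(t)$ for all $t\in\Spec(B)$, then $\Gamma(\cW)=B$.
\end{lem}

\begin{proof}
Let $b\in\Gamma(\cW)$ vanish on the section, and fix $t$. It suffices to show that $b$ vanishes in a neighborhood of $\cW_t$. We use the hypothesis only at $t$. Since it is insensitive to extension of the residue field, a limit argument reduces us to the case where $B$ is Noetherian and local with closed point $t$ and maximal ideal $\fm$.

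By flatness, left exactness of global sections and induction on length, $M\to\Gamma(\cW,\oh_{\cW}\otimes_BM)$ is bijective for every $B$-module $M$ of finite length. So $b$ is constant modulo $\fm^i$ for every $i$, and the section shows that the constant is zero. By Krull's intersection theorem, $b$ vanishes in the local rings of a smooth presentation at all points over $t$.
\end{proof}

\subsection{Pairs of points with the same image}
In this subsection, $\cX\to\Spec(R)$ is a finitely presented adequate moduli space, $T$ is an $R$-algebra, and $u,v\colon\Spec(T)\to\cX$ are morphisms over $R$. We say that $u$ and $v$ \emph{agree over} a $T$-algebra $T'$ if $u^*b=v^*b$ in $B$ for every $T'$-algebra $B$ and every $b\in\Gamma(\cX_B)$.

\begin{lem}\label{lem-valuation}
Let $T\to V$ be a map to a valuation ring with algebraically closed fraction field $K$. It factors through a finitely presented $T$-algebra over which $u$ and $v$ agree.
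\end{lem}

\begin{proof}
We first observe:
\begin{enumerate}
\item[($*$)] If $k$ is an algebraically closed field over $R$, and $\cZ$ is reduced, connected, non-empty and finite over $\cX_k$, then $\Gamma(\cZ)=k$.
\end{enumerate}
Indeed, $\Gamma(\cZ)$ is integral over $k$ by (A2) and (A3), is reduced, and has no non-trivial idempotents.

Let $\cW$ be the normalization of $\cX_V$ in $(\cX_K)_{\red}$. Its formation commutes with smooth base change. Applying Theorem \ref{thm-rft} on a presentation, we see that $\cW$ is finite over $\cX_V$, and flat and finitely presented over $V$ with geometrically reduced fibers. The generic points of $u_V$ and $v_V$ lift to $\cW$. As $\cW\to\cX_V$ is finite, $u_V$ and $v_V$ lift to sections of $\cW\to\Spec(V)$.

By (A2) and ($*$), we have $V\subseteq\Gamma(\cW)\subseteq\Gamma(\cW_K)=K$. Restricting to a section gives $\Gamma(\cW)=V$. By (A1), $\cW\to\Spec(V)$ is an adequate moduli space, so its fibers are geometrically connected by (A2).

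Write $V$ as a filtered colimit of finitely presented $T$-algebras $T'$. For $T'$ large, $\cW$ descends to a finite, finitely presented $\cW'\to\cX_{T'}$ with two sections lifting $u$ and $v$. We may assume that $\cW'$ is flat over $T'$ with geometrically reduced fibers \cite[8.3.4, 9.7.7, 11.2.6]{ega}. The connected components of the fibers along the first section form a finitely presented open substack, compatibly with base change \cite[Proposition 2.2.1]{romagny}. Over $V$ this substack is everything, so the same holds after enlarging $T'$.

Now ($*$) applies to all geometric fibers of $\cW'$. Lemma \ref{lem-rigid} gives $\Gamma(\cW'_B)=B$ for every $T'$-algebra $B$. Any $b\in\Gamma(\cX_B)$ thus pulls back to a constant on $\cW'_B$, and this constant equals both $u^*b$ and $v^*b$.
\end{proof}

\begin{prop}\label{prop-agree}
There is a finitely presented $v$-cover $T\to T'$ over which $u$ and $v$ agree.
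\end{prop}

\begin{proof}
Let $\Sigma$ be the set of isomorphism classes of finitely presented $T$-algebras over which $u$ and $v$ agree. It is closed under finite products. Suppose that it contains no $v$-cover. Then for each finite $\lambda\subseteq\Sigma$ there is a valuation ring $V_\lambda$ over $T$, with algebraically closed fraction field, which receives no $T$-algebra map from any member of $\lambda$.

Choose an ultrafilter on the set of such $\lambda$ containing $\{\lambda: T'\in\lambda\}$ for every $T'\in\Sigma$. The ultraproduct $V$ of the $V_\lambda$ is a valuation ring with algebraically closed fraction field. By Lemma \ref{lem-valuation}, some $T'\in\Sigma$ maps to $V$. As $T'$ is finitely presented, it maps to $V_\lambda$ for all $\lambda$ in some member of the ultrafilter. One of these $\lambda$ contains $T'$, a contradiction.
\end{proof}

\subsection{The base change theorem}

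\begin{thm}\label{thm-base-change}
Let $\phi\colon\cX\to Y$ be a finitely presented adequate moduli space with $Y$ quasi-compact. There are integers $n,N>0$ such that, for all $\Spec(B)\to Y$ and $b\in\tilde B$:
\begin{enumerate}
\item[(a)] $\ker(B\to\tilde B)^n=0$;
\item[(b)] if $pB=0$ and $q\ge n$ is a power of the prime $p$, then $b^q$ is in the image of $B$;
\item[(c)] if $\ell B=0$ with $\ell>0$, then $b^{N\ell}$ is in the image of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The formation of $\tilde B$ commutes with flat extension of $B$, and the assertions can be checked after a faithfully flat extension. Passing to an affine \'etale cover of $Y$, we may assume $Y=\Spec(R)$. Choose a smooth presentation $\Spec(A)\to\cX$, so that $\tilde B\subseteq A_B$. By Lemma \ref{lem-atlas}, $R\to A$ is a finitely presented $v$-cover.

Apply Proposition \ref{prop-agree} to $T=A\otimes_RA$ and the two projections $u,v$, obtaining $T\to T'$. Let $m$ and $m'$ be the integers of Proposition \ref{prop-descent} for $R\to A$ and $T\to T'$. Put $n=m'\binom{m+1}{2}$. Since $n\ge m$, part (a) follows from Proposition \ref{prop-descent}(1).

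The element $\delta=b\otimes1-1\otimes b$ of $T\otimes_RB$ maps to zero in $T'\otimes_RB$, because $u$ and $v$ agree over $T'$. Proposition \ref{prop-descent}(1) for $T\to T'$ gives $\delta^{m'}=0$. Proposition \ref{prop-descent}(2) for $R\to A$ now gives (b).

For each prime $p$, let $q_p$ be the least power of $p$ with $q_p\ge\max(n,p)$. Put $N=\prod_p(q_p/p)$; almost all factors are $1$. To prove (c), decompose $B$ as a product and assume $p^rB=0$, where $p^r$ divides $\ell$ and $r\ge1$. By (b) for $B/pB$, there is $h\in B$ with $b^{q_p}\equiv h$ modulo $pA_B$. Hence $b^{q_pp^{r-1}}=h^{p^{r-1}}$ in $A_B$, and $q_pp^{r-1}$ divides $N\ell$.
\end{proof}

\begin{cor}\label{cor-frobenius}
Suppose in addition that $Y$ is defined over $\FF_p$. There is an integer $e$ with the following property. Let $Y'\to Y$ be any morphism of algebraic spaces, and let $\tilde Y$ be the adequate moduli space of $\cX'=\cX\times_YY'$. Then there is a morphism $Y'\to\tilde Y$ whose composites with $\tilde Y\to Y'$ are the $e$th iterates $F^e$ of absolute Frobenius. For every morphism $\psi\colon\cX'\to Z$ to an algebraic space over $\FF_p$, the morphism $F^e\circ\psi$ factors through $Y'$.
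\end{cor}

\begin{proof}
Fix $q\ge n$ and let $p^e=q^2$. For $b\in\tilde B$, choose $h\in B$ mapping to $b^q$. By (a), $h^q$ does not depend on this choice. Thus $b\mapsto h^q$ is a ring map $\tilde B\to B$, functorial in $B$, and these maps glue to the required morphism. The last assertion follows because $\psi$ factors through $\tilde Y$ \cite[Theorem 3.12]{ahr}.
\end{proof}

\section{Uniform lifting from closed substacks}

\noindent
In the first two subsections, $\cX$ is adequately affine and of finite type over a Noetherian $F$-finite $\FF_p$-algebra. We put $R=\Gamma(\cX)$ and fix a smooth presentation $\Spec(A)\to\cX$. By (A3), $R$ is Noetherian and $F$-finite. For a coherent ideal $\cI$, we write $I\subseteq A$ for its pullback. For $f\in\Gamma(\cX,\oh_{\cX}/\cI)$, we write $\tilde f\in A$ for a lift of its image in $A/I$.

\subsection{Approximation in the perfection}
By (A4), some $f^Q$ is congruent modulo $I$ to an element of $R$. We need a congruence whose order grows linearly with $Q$.

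\begin{lem}\label{lem-asymptotic}
There are $Q\ge p$ and $h\in R$ with $\tilde f^{Q}-h\in I^{Q/p}$.
\end{lem}

\begin{proof}
Let $\cX_1$ be the relative spectrum of the extended Rees algebra $\oh_{\cX}[\cI t,t^{-1}]$. Put $R_1=\Gamma(\cX_1)$, $A_1=A[It,t^{-1}]$, $s=t^{-1}\in R_1$ and $T=A_1\otimes_{R_1}A_1$. By (A1) and (A3), $\cX_1\to\Spec(R_1)$ is a finitely presented adequate moduli space. Since $\cI\oh_{\cX_1}\subseteq s\oh_{\cX_1}$, the section $f$ defines a function on the base change of $\cX_1$ to $R_1/s$.

Let $\delta=1\otimes\tilde f-\tilde f\otimes1\in T$. Take $T\to T'$ as in Proposition \ref{prop-agree} for the two projections. Using the $T'$-algebra $B=T'/s$, we get $\delta\in sT'$. Hence $\delta\in sV$ for every map $T\to V$ to a valuation ring. By the valuative criterion, $\delta$ is integral over the ideal $sT$. So there is $k$ with $\delta^Q\in s^{Q-k}T$ for all large $Q$.

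Let $\fr^i$ be the radical of the ideal generated by $s$ in the perfection of the $(i+1)$-fold tensor power of $A_1$ over $R_1$, for $i\ge-1$. The preceding paragraph shows that $\delta\in s^{1/p}\fr^1$. By Lemma \ref{lem-atlas}, we may apply (V3) to $R_1\to A_1$ and to $R_1/s\to A_1/s$. The complex $\fr^\bullet$ is the kernel of the resulting surjection of exact complexes, so it is exact. Multiplication by $s^{1/p}$ is injective on each $\fr^i$, because perfect rings are reduced. Hence $s^{1/p}\fr^\bullet$ is exact as well.

Thus the cocycle $\delta$ is the coboundary of some $\eta\in s^{1/p}\fr^0$, and $\tilde f-\eta\in(R_1)_{\perf}$ by (V3). For large $Q$ we obtain $h_1\in R_1$ with $\tilde f^Q-h_1\in s^{Q/p}A_1$. Taking components of degree zero in $t$ proves the lemma.
\end{proof}

\begin{lem}\label{lem-skoda}
Let $d=\dim A$ and $q_1\ge p(d+1)$. For all $\cI$ and $f$, there is $g\in R_{\perf}$ with $\tilde f^{q_1}-g\in IA_{\perf}$.
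\end{lem}

\begin{proof}
Take $Q$ and $h$ as in Lemma \ref{lem-asymptotic}, and put $z=\tilde f-h^{1/Q}$. It suffices to show $z^{q_1}\in IA_{\perf}$, which may be checked after localizing at a prime $\fp$ of $A$.

Choose a faithfully flat Noetherian local extension $A^*$ of $A_{\fp}$, of the same dimension and with infinite residue field. If $IA^*$ is the unit ideal there is nothing to prove. Otherwise it has a reduction $H$ with at most $d$ generators. For $Q'\gg0$, the pigeonhole principle gives
$$I^{(d+1)Q'}A^*\subseteq H^{dQ'+1}\subseteq H^{[Q']}\subseteq I^{[Q']}A^*,$$
where brackets denote Frobenius powers. So $I^{(d+1)Q'}A_{\fp}\subseteq I^{[Q']}A_{\fp}$. For $Q'\ge Q$, the element $z^{q_1Q'}$ comes from $I^{q_1Q'/p}\subseteq I^{(d+1)Q'}$. Taking $Q'$th roots finishes the proof.
\end{proof}

\subsection{The integral case}
We use the following theorem of Huneke \cite[Theorem 4.13]{huneke}: for a reduced Noetherian $F$-finite ring, there is $k$ such that the integral closure of $H^{i+k}$ is contained in $H^i$ for all ideals $H$ and all $i\ge0$.

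\begin{prop}\label{prop-integral}
Suppose that $\cX$ is reduced and irreducible. There are a non-zero coherent ideal $\cJ$ and a power $q$ of $p$ such that $f^q$ lifts to $R$ whenever $\cI\subseteq\cJ$ and $f\in\Gamma(\cX,\oh_{\cX}/\cI)$.
\end{prop}

\begin{proof}
The ring $R$ is a domain; let $K$ be its fraction field. Every affine scheme smooth over $\cX$ is reduced and torsion-free over $R$. Consequently $A\cap K=R$ inside $A\otimes_RK$.

Choose $q_0$ such that $(A\otimes_RK^{1/q_0})_{\red}$ is geometrically reduced over $K^{1/q_0}$ \cite[4.6.6]{ega}. Put
$$R'=R^{1/q_0},\qquad\cX'=(\cX_{R'})_{\red},\qquad A'=(A\otimes_RR')_{\red}.$$
Then $\cX'\to\cX$ is a homeomorphism, $A'$ is torsion-free over $R'$, and $A'^{\,q_0}\subseteq A\subseteq A'$. In particular $A'_{\perf}=A_{\perf}$.

\medskip\noindent
\emph{Step 1: choice of $\cJ$.} Choose $0\ne r\in R'$ such that $R'_r$ has a finite $p$-basis $\tau$. The monomials in $\tau$ with exponents in $\ZZ[1/p]\cap[0,1)$ form a basis of $(R'_r)_{\perf}$ over $R'_r$. Let $\sigma\colon(R'_r)_{\perf}\to R'_r$ take the coefficient of $1$.

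Let $\cX^\circ\subseteq\cX'$ be the open substack where $r$ is invertible and $\cX'\to\Spec(R')$ is smooth. It is non-empty because the generic fiber is geometrically reduced. Let $\cJ\subseteq\oh_{\cX}$ be the radical ideal of its complement, and $J\subseteq A$ the pullback of $\cJ$.

Cover the preimage of $\cX^\circ$ in $\Spec(A')$ by finitely many principal opens $D(c_j)$ such that $A'_{c_j}$ is \'etale over a polynomial ring over $R'_r$. The variables of this polynomial ring, together with $\tau$, form a $p$-basis of $A'_{c_j}$. So $A'_{c_j}$ is regular, by Kunz's criterion, and taking the coefficient of $1$ gives an $A'_{c_j}$-linear retraction
$$\sigma_j\colon(A'_{c_j})_{\perf}\to A'_{c_j}$$
which extends $\sigma$.

\medskip\noindent
\emph{Step 2: bounded denominators.} Let $A_j$ be the image of $A'$ in $A'_{c_j}$. By $F$-finiteness, there is $\mu$ with $\sigma_j(A_j^{1/p})\subseteq c_j^{-\mu}A_j$ for all $j$. We claim that
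$$\sigma_j(A_j^{1/Q})\subseteq c_j^{-2\mu}A_j\quad\text{for all }Q.$$
The monomial basis shows that $\sigma_j(x)=\sigma_j(\sigma_j(x^p)^{1/p})$. If the claim holds for $Q$ and $x\in A_j^{1/pQ}$, then
$$\sigma_j(x^p)^{1/p}\in c_j^{-2\mu/p}A_j^{1/p}\subseteq c_j^{-\mu}A_j^{1/p}.$$
Applying $\sigma_j$ proves the claim for $pQ$.

Let $A^\nu$ be the normalization of $A'$, which is finite over $A'$, and let $k$ be Huneke's constant for $A^\nu$. The complement of $V(JA')$ is the union of the $D(c_j)$, and it is regular. So there is $L$ such that
$$J^LA'\subseteq\sum_jc_j^{2\mu+1}A'\qquad\text{and}\qquad J^LA^\nu\subseteq A'.$$
Choose $q_1$ as in Lemma \ref{lem-skoda} and $q_2\ge2L+k+1$. We show that $q=q_0q_1q_2$ works.

\medskip\noindent
\emph{Step 3: lifting.} Let $\cI\subseteq\cJ$; we may assume $\cI\ne0$. By Lemma \ref{lem-skoda}, there is $g\in R_{\perf}$ with $\tilde f^{q_1q_2}-g^{q_2}\in I^{q_2}A_{\perf}$. Put
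$$y=\tilde f^{q_1q_2}-\sigma(g^{q_2})\in A'_r.$$
Its image in $A'_{c_j}$ is $\sigma_j(\tilde f^{q_1q_2}-g^{q_2})$, which lies in $c_j^{-2\mu}I^{q_2}A_j$ by Step 2. As $A'_r$ is reduced, $c_j$ kills the kernel of $A'_r\to A'_{c_j}$. Thus $c_j^{2\mu+1}y\in I^{q_2}A'$ for all $j$. Since $I\subseteq J$, we obtain
$$I^Ly\subseteq I^{q_2}A'.$$

The ring $A^\nu$ is a finite product of normal domains. The ideal $I$ is non-zero in each of them, because $\cI$ is the unit ideal at the generic point of $\cX$. So $y\in I^{q_2-L}V$ for every valuation ring $V$ between one of these domains and its fraction field. It follows that $y\in A^\nu$ and that $y$ is integral over $I^{q_2-L}A^\nu$. By Huneke's theorem,
$$y\in I^{L+1}A^\nu\subseteq IJ^LA^\nu\subseteq IA'.$$
Hence $y^{q_0}\in I$. Finally, $h=\sigma(g^{q_2})^{q_0}$ lies in $K$, and $h=\tilde f^q-y^{q_0}$ lies in $A$. So $h\in R$, and $h$ lifts $f^q$.
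\end{proof}

\subsection{The general case}

\begin{thm}\label{thm-closed}
Let $\Lambda$ be a Noetherian $\FF_p$-algebra which is local or $F$-finite. Let $\phi\colon\cX\to Y$ be an adequate moduli space with $\cX$ of finite type over $\Lambda$. There is a power $q$ of $p$ such that, for every closed substack $\cZ\subseteq\cX$, the $q$th power of every local section of $\phi_*\oh_{\cZ}$ is in the image of $\oh_Y$.
\end{thm}

\begin{proof}
Since $q$th powers are additive, the assertion for a given $\cZ$ and $q$ is stable under flat base change and descends along faithfully flat base change. By Cohen's structure theorem, a Noetherian local $\FF_p$-algebra has a faithfully flat extension which is complete Noetherian local with perfect residue field, and hence $F$-finite. So we may assume that $\Lambda$ is $F$-finite and $Y=\Spec(R)$, and it suffices to treat global sections.

By Noetherian induction, assume the theorem for every proper closed substack $\cX_0\subsetneq\cX$. By (A3) and (A4), a fixed Frobenius power of $\Gamma(\cX_0)$ lies in the image of $R$. Therefore:
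\begin{enumerate}
\item[($\dagger$)] For each non-zero coherent ideal $\cJ$, there is $q_{\cJ}$ such that the $q_{\cJ}$th power of every function on every closed substack of $V(\cJ)$ lifts to $R$.
\end{enumerate}

Fix such a $\cJ$, and let $f\in\Gamma(\cX,\oh_{\cX}/\cI)$ with $\cI$ arbitrary. By ($\dagger$), there is $h\in R$ such that $f^{q_{\cJ}}-h$ is a section of $(\cI+\cJ)/\cI\cong\cJ/(\cI\cap\cJ)$. We may replace $\cI$ by $\cI\cap\cJ$ and $f$ by this section. It is thus enough to find one non-zero $\cJ$ and an exponent valid for all pairs $(\cI,f)$ with
$$\cI\subseteq\cJ,\qquad f\in\Gamma(\cX,\cJ/\cI).$$

If $\cX$ is not reduced, choose $\cJ\ne0$ with $\cJ^2=0$; then $f^p=0$. If $\cX$ is reduced and irreducible, use Proposition \ref{prop-integral}. If $\cX$ is reduced and reducible, choose non-zero ideals $\cJ,\cJ'$ with $\cJ\cap\cJ'=0$. By ($\dagger$), there is $h\in R$ congruent to $f^{q_{\cJ'}}$ modulo $\cI+\cJ'$. Then $h$ is a section of $\cJ\oplus\cJ'$. Its component in $\cJ$ lifts $f^{q_{\cJ'}}$, because $\cJ\cap(\cI+\cJ')=\cI$.
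\end{proof}

\noindent
This gives a uniform version of the lemma of Nagata \cite[Lemma 5.2.12]{alper} which underlies the description of the points of $Y$.

\begin{cor}
With $q$ as in Theorem \ref{thm-closed}, let $\cI_1,\cI_2$ be any coherent ideals of $\oh_{\cX}$. If $s$ is a local section of $\phi_*(\cI_1+\cI_2)$, then $s^q$ is a section of $\phi_*\cI_1+\phi_*\cI_2$.
\end{cor}

\begin{proof}
The section $s$ defines a section of $(\cI_1+\cI_2)/\cI_1\cong\cI_2/(\cI_1\cap\cI_2)$. Locally, its $q$th power lifts to a section $h$ of $\oh_Y$. Then $h$ lies in $\phi_*\cI_2$, and $s^q-h$ lies in $\phi_*\cI_1$.
\end{proof}

\section{Sharpness}

\subsection{Minors of a $2\times3$ matrix}
Over a ring $\Lambda$, let $A=\Lambda[x_1,y_1,x_2,y_2,x_3,y_3]$, with $\SL_2$ acting in the standard way on each pair $(x_i,y_i)$. Let $\Delta_1,\Delta_2,\Delta_3$ be the $2\times2$ minors. For every $\Lambda$, the ring of invariants is the polynomial ring $\Lambda[\Delta_1,\Delta_2,\Delta_3]$ \cite{dcp}. The following fact is well known; compare \cite{hjps}.

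\begin{lem}\label{lem-minors}
For every integer $\ell>0$ there is $k$ such that
$$(\Delta_1\Delta_2\Delta_3)^k\in(\ell,\Delta_1^{k+1},\Delta_2^{k+1},\Delta_3^{k+1})A.$$
\end{lem}

\begin{proof}
We may take $\Lambda=\ZZ$. For a prime $p$, the minors define a Cohen--Macaulay quotient of codimension $2$ of the regular ring $A/pA$. By \cite[III, Proposition 4.1]{ps}, this implies $H^3_{(\Delta)}(A/pA)=0$. By d\'evissage, $H^3_{(\Delta)}(A/\ell A)=0$. The vanishing of the \v Cech class of $1/(\Delta_1\Delta_2\Delta_3)$ is the assertion.
\end{proof}

\subsection{Mixed characteristic}
Let $A'$ be a second copy of $A$, with minors $\Delta'_i$. Put $D=A\otimes_\Lambda A'$, $G=\SL_2\times\SL_2$ and $R=D^G=\Lambda[\Delta,\Delta']$. Then $\cX=[\Spec(D)/G]\to\Spec(R)$ is an adequate moduli space \cite[Theorems 9.1.4 and 9.7.5]{alper}.

\begin{thm}\label{thm-mixed}
For every $\ell>0$ there are a quotient $B$ of $R[z_1,\dots,z_6]$ with $\ell B=0$ and an element $b\in\tilde B$ with the following property: if $b^N$ is in the image of $B$, then $N\in\ell\Lambda$.
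\end{thm}

\begin{proof}
Replacing $\Lambda$ by $\Lambda/\ell$, we may assume $\ell\Lambda=0$. With $k$ as in Lemma \ref{lem-minors}, put $w=(\Delta_1\Delta_2\Delta_3)^k$ and $g_i=\Delta_i^{k+1}$, and write $w=\sum g_ia_i$ with $a_i\in A$. Define $w'=\sum g'_ja'_j$ in the same way in $A'$. Let $M\subseteq R$ be the ideal generated by the six elements $g_i,g'_j$. In $M\otimes_RD$, consider
$$\beta=\sum_{i,j}g_ig'_j\otimes a_ia'_j=\sum_ig_i\otimes a_iw'=\sum_jg'_j\otimes wa'_j.$$
The second expression is invariant under the second factor of $G$, and the third under the first factor. So $\beta$ is $G$-invariant.

Let $B=R\oplus M$ be the trivial square-zero extension, and put $b=1+\beta\in\tilde B$. If $b^N=1+N\beta$ is in the image of $B$, then $N\beta=\mu\otimes1$ for some $\mu\in M$. Applying the multiplication map $M\otimes_RD\to D$ gives $Nww'=\mu\in M$. But $R/M$ is a free $\Lambda$-module with a monomial basis containing $ww'$. Hence $N=0$ in $\Lambda$.
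\end{proof}

\noindent
The stacks $\cX_B$ above are closed in the fixed stack $\cX\times\bA^6$. So Theorem \ref{thm-closed} has no analogue with a single exponent over $\ZZ$ or $\ZZ_p$.

\begin{cor}\label{cor-bases}
For a Noetherian ring $\Lambda$, the following are equivalent.
\begin{enumerate}
\item For every adequate moduli space $\cX\to Y$ with $\cX$ of finite type over $\Lambda$, there is $N>0$ such that $b^N$ is in the image of $B$ for all $\Spec(B)\to Y$ and all $b\in\tilde B$.
\item The ring $\Lambda$ is the product of a $\QQ$-algebra and a ring killed by a positive integer.
\end{enumerate}
\end{cor}

\begin{proof}
Over $\QQ$, adequate moduli spaces are good \cite[Proposition 5.1.4]{alper}, and so commute with base change \cite[Proposition 4.7]{alper-good}. Together with Theorem \ref{thm-base-change}(c), this shows that (2) implies (1).

If (1) holds, Theorem \ref{thm-mixed} gives $N>0$ with $N\in\ell\Lambda$ for all $\ell>0$. Taking $\ell=N^2$ shows that $N\Lambda$ is generated by an idempotent, so $\Lambda=\Lambda[1/N]\times\Lambda/N$. Every $\ell$ is invertible in the first factor.
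\end{proof}

\subsection{Closed substacks of base changes}
Now let $\Lambda$ be a field of characteristic $p$. Put $R=\Lambda[\Delta_1,\Delta_2,\Delta_3]$, $\fm=(\Delta_1,\Delta_2,\Delta_3)$ and $\cX=[\Spec(A)/\SL_2]$.

\begin{thm}\label{thm-joint}
For every $n$ there are an integer $s$, a closed substack $\cZ\subseteq\cX\times\bA^s$ and $f\in\Gamma(\cZ)$ such that none of $f,f^2,\dots,f^n$ extends to $\cX\times\bA^s$.
\end{thm}

\noindent
We iterate the relation of Lemma \ref{lem-minors} at rapidly increasing scales. A \emph{triple} $\mathsf T=(E,M,f)$ consists of a finite free $R$-module $E$, a submodule $M$ and an element $f\in E$. We call it \emph{$L$-independent} if $(M:_Rf)\subseteq\fm^L$. Define
\begin{align*}
\Sym^a\mathsf T&=\Big(\Sym^aE,\ \sum_{j=1}^aM^jf^{a-j},\ f^a\Big),\\
\mathsf T\otimes\mathsf T'&=\big(E\otimes E',\ MM'+Mf'+fM',\ f\otimes f'\big),
\end{align*}
where products of submodules are taken inside $\Sym^aE$ and $E\otimes E'$. If $\Sym^n\mathsf T$ is $L$-independent, then so is $\Sym^a\mathsf T$ for $a\le n$, as one sees by multiplying by $f^{n-a}$.

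\begin{lem}\label{lem-product}
If $\mathsf T$ is $L$-independent, there is $L'$ such that $\mathsf T\otimes\mathsf T'$ is $L$-independent for every $L'$-independent triple $\mathsf T'$.
\end{lem}

\begin{proof}
Put $C=M+Rf$. By the Artin--Rees lemma, choose $L'$ with $\fm^{L'}E\cap C\subseteq\fm^LC$. Suppose that $hf\otimes f'\in MM'+Mf'+fM'$. Then $(hf-\mu)\otimes f'\in E\otimes M'$ for some $\mu\in M$. Every coordinate of $hf-\mu$ therefore lies in $(M':f')\subseteq\fm^{L'}$. So $hf-\mu\in\fm^LC$, and $h\in\fm^L+(M:f)=\fm^L$.
\end{proof}

\begin{lem}\label{lem-tree}
For all $n\ge0$ and $L\ge1$ there is a triple $\mathsf T=(E,M,f)$ such that $f\in MA$ inside $E\otimes_RA$ and $\Sym^n\mathsf T$ is $L$-independent.
\end{lem}

\begin{proof}
For $n=0$ take $E=0$. Assume the lemma for $n$ and all $L$. Put $N=n+1$ and fix $L$. Take $k$ as in Lemma \ref{lem-minors} with $\ell=p$, choose $Q\ge L$, and put
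$$w=(\Delta_1\Delta_2\Delta_3)^{kQ},\qquad g_i=\Delta_i^{(k+1)Q}.$$
Applying Frobenius to that lemma gives $w\in(g_1,g_2,g_3)A$. Choose $L_1$ with $\fm^{L_1}\subseteq(g_1^N,g_2^N,g_3^N)$.

By induction and two applications of Lemma \ref{lem-product}, each to finitely many triples, we can successively choose $\mathsf T_i=(E_i,M_i,f_i)$ for $i=1,2,3$, with $f_i\in M_iA$, such that
$$\mathsf T^a=\Sym^{a_1}\mathsf T_1\otimes\Sym^{a_2}\mathsf T_2\otimes\Sym^{a_3}\mathsf T_3$$
is $L_1$-independent for all $a\in\{0,\dots,n\}^3$. With a new basis vector $e$, define
$$E=Re\oplus E_1\oplus E_2\oplus E_3,\qquad M=\sum_iM_i+\sum_iR(g_ie+f_i),\qquad f=we.$$
Each $g_ie$ lies in $MA$, and hence so does $f$.

Suppose that $rf^N\in\sum_{j\ge1}M^jf^{N-j}$ with $r\in R$. We must show $r\in\fm^L$. Expanding this relation gives a form $P\in R[X,Y_1,Y_2,Y_3]$ of degree $N$, with $P(X,0,0,0)=rX^N$, such that
$$P(we,\ g_1e+f_1,\ g_2e+f_2,\ g_3e+f_3)$$
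is an $R$-linear combination of products of $N$ factors. The factors are taken from $e$, the $f_i$ and the $M_i$, and each product has at least one factor in some $M_i$. Write
$$P(w,\ g_1+Z_1,\ g_2+Z_2,\ g_3+Z_3)=\sum_{|a|\le N}h_aZ^a,\qquad h_a\in R.$$
Comparing components of multidegree $(N-|a|,a_1,a_2,a_3)$ in $\Sym^NE$ shows that $h_af_1^{a_1}f_2^{a_2}f_3^{a_3}$ lies in the submodule of the triple $\mathsf T^a$. So $h_a\in\fm^{L_1}$ for all $a\in\{0,\dots,n\}^3$. The only other monomials $Z^a$ of degree at most $N$ are the $Z_i^N$. Substituting $Z_i=-g_i$, we find
$$rw^N\in\fm^{L_1}+(g_1^N,g_2^N,g_3^N)=(g_1^N,g_2^N,g_3^N).$$
Therefore $r\in(\Delta_1^{QN},\Delta_2^{QN},\Delta_3^{QN})\subseteq\fm^L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-joint}]
Take $(E,M,f)$ as in Lemma \ref{lem-tree} with $L=1$. Let $C\subseteq A\otimes_R\Sym E$ be the $A$-subalgebra generated by $M$, where $\SL_2$ acts trivially on $E$. A choice of $s$ generators of $M$ makes $\cZ=[\Spec(C)/\SL_2]$ a closed substack of $\cX\times\bA^s$. The element $f$ is invariant and lies in $MA\subseteq C$, so $f\in\Gamma(\cZ)$.

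The image of $\Gamma(\cX\times\bA^s)=R[z_1,\dots,z_s]$ in $C$ is the graded subring $\bigoplus_aM^a$ of $\Sym E$. If $f^a$ extends for some $1\le a\le n$, then $f^a\in M^a$. This contradicts the $1$-independence of $\Sym^a\mathsf T$.
\end{proof}

\end{document}
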